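# IRREDUCIBLE CONSTANTS OF FREE DIFFERENTIAL ALGEBRAS UNDER SEVERAL CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Let $\mathcal B_q$ be the free algebra on $\xi_1,\dots,\xi_N$, with twisted derivations $\partial_i\xi_j=\delta_{ij}+q_{ij}\xi_j\partial_i$, and let $\mathcal B'_q$ be its quotient by the ideal that the constants generate. Frønsdal and Galindo showed that the constraint $\prod_{i\ne j}q_{ij}=1$ produces $(n-2)!$ multilinear constants of order $n$, provided that no constant of lower degree exists. We remove this proviso. For all parameters and every multidegree, we express the number of irreducible constants through the Hilbert series and the syzygies of the relations of lower degree. The syzygies drop out when the constraint is multiplicatively independent of those attached to the lower irreducible constants, and the count is then explicit. We also prove that the set of parameters for which $\mathcal B'_q$ has prescribed dimensions, up to a given degree, is Zariski open in a variety defined by monomial equations. These equations are read off from the reciprocal of the Hilbert series.

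## Introduction.

The quantized Serre relations are annihilated by a family of twisted derivations of a free algebra. Elements with this property are called *constants*. For arbitrary parameters $q_{ij}$ they define a quotient $\mathcal B'_q$ of the free algebra, which for nonzero parameters is a Nichols algebra of diagonal type. A minimal set of relations consists of *irreducible* constants, those that do not follow from constants of lower degree. In degree $\alpha$ they can occur only under a constraint $\sigma_\alpha=1$, where $\sigma_\alpha$ is a monomial in the parameters. Frønsdal and Galindo [FG, Theorem 4.1.2] counted them in the multilinear case, in the absence of lower constants. They left open the case of repeated generators and the case of several constraints [FG, 4.1.10–11].

Order four shows how constraints interact. Suppose that $\sigma_{1234}=1$. With no other constraint there are two irreducible multilinear constants. If also $\sigma_{123}=1$ there is one, and if $\sigma_{123}=\sigma_{124}=1$ there is none. When all four $\sigma_{ijk}$ equal $1$, the same pattern predicts $-2$. This value too has a meaning: the four cubic constants satisfy an identity, and each such identity counts as $-2$.

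Section 1 contains the statements. Let $b_2(\alpha)$ be the number of irreducible constants of degree $\alpha$, let $b_3(\alpha)$ be the number of minimal identities of degree $\alpha$ among the lower ones, and so on. Theorem 1.2.2 says that, whenever $\sigma_\alpha=1$,

$$b_2(\alpha)-2b_3(\alpha)+3b_4(\alpha)-\dots=E_\alpha, \tag{1}$$

where $E_\alpha$ is an explicit expression in the dimensions of the lower components of $\mathcal B'_q$. It also says that only the first term survives if $\sigma_\alpha$ is multiplicatively independent of the monomials $\sigma_\beta$ with $\beta<\alpha$ and $b_2(\beta)\neq0$.

The closest earlier results are the following. Repeated generators were treated by Frønsdal [F1] and by Heckenberger and Zheng [HZ], assuming that there are no lower constants. Frønsdal [F2, Theorem 6.5] admitted lower constants in the multilinear case, provided that some product $q_{ij}q_{ji}$ occurs in none of the lower constraints. Each of these hypotheses is a special case of our independence condition, and (1) needs no such condition. Kharchenko [Kh] studied a different space, that of the multilinear primitive elements of the free algebra, and showed that under the constraint its dimension lies between $(n-2)!$ and $(n-1)!$.

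Theorem 1.2.4 concerns the classification proposed in [FG] and [F2, 2.3]. There parameter space is divided into *cells*, on which the dimensions of $\mathcal B'_q$ are constant up to a fixed degree. We show that near any of its points a cell is cut out exactly by the constraints that belong to the irreducible constants. Thus every small change of parameters that respects these constraints preserves the dimensions. This theorem also holds without any hypothesis on the parameters.

Section 2 proves (1) at roots of unity. It uses the description of Nichols algebras by intersection complexes, due to Kapranov and Schechtman [KS1] and, for quantum groups, to Bezrukavnikov, Finkelberg and Schechtman [BFS]. In Section 3 we vary the parameters and finish the proofs. The use of weights on infinitesimal deformations of a local system follows Beilinson and Bernstein [BB], and the reduction to roots of unity is a method of Budur and Wang [BW]. Related vanishing theorems are known for the ordinary cohomology of arrangement complements; see Xie [X]. They impose conditions on all resonant flats, whereas here only the degrees of irreducible constants matter.

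Section 4 gives closed formulas and examples. When the independence condition fails, we do not evaluate the terms of (1) separately, and so we do not obtain a list of all the cells.

## 1. Constants and syzygies.

This section fixes the notation, states the two theorems and collects the algebraic facts that we need.

### 1.1. Notation.

*1.1.1.* Let $\mathcal B$ be the free unital $\mathbf C$-algebra on $\xi_1,\dots,\xi_N$. It is graded by $\alpha\in\mathbf N^N$, with $\deg\xi_i=\epsilon_i$. We write $|\alpha|=\sum\alpha_i$ and order the degrees componentwise. For $q\in\mathbf C^{N^2}$, zero entries allowed, set

$$\partial_i1=0,\qquad \partial_i(\xi_jx)=\delta_{ij}x+q_{ij}\xi_j\partial_ix .$$

Let $\mathcal C$ be the common kernel of the $\partial_i$. Its elements of positive degree are the constants. They generate an ideal $\mathcal I$, and $\mathcal B'=\mathcal B/\mathcal I$. We display the dependence on $q$ only when needed.

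By [FG, 1.6.3–4], $\mathcal I_\alpha$ consists of the elements of $\mathcal B_\alpha$ killed by every product of $|\alpha|$ operators $\partial_i$. So $\dim\mathcal B'_\alpha$ is the rank of a matrix whose entries are polynomials in $q$.

*1.1.2.* For an integer matrix $w$ write $q^w=\prod_{i,j}q_{ij}^{w_{ij}}$. Define

$$v(\alpha)_{ij}=\alpha_i\alpha_j-\delta_{ij}\alpha_i,\qquad \sigma_\alpha=q^{v(\alpha)} .$$

The *constraint of degree* $\alpha$ is the equation $\sigma_\alpha=1$. Only the $q_{ij}$ with $v(\alpha)_{ij}>0$ enter the action of the $\partial_i$ in degrees $\le\alpha$. A subset of $\{1,\dots,N\}$ is identified with the corresponding multilinear degree, so that, for example, $\sigma_{12}=q_{12}q_{21}$.

*1.1.3.* Set

$$b_p(\alpha)=\dim\operatorname{Tor}_p^{\mathcal B'}(\mathbf C,\mathbf C)_\alpha,\qquad r_\alpha=b_2(\alpha).$$

Thus $r_\alpha$ is the dimension of $\mathcal I_\alpha$ modulo the ideal generated in lower degrees. It is the number of irreducible constants of degree $\alpha$. The bar complex shows that $b_p(\alpha)$, for $p\ge3$, depends only on the components $\mathcal B'_\beta$ with $\beta<\alpha$ and on the multiplication in those degrees.

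Define numbers $e_\alpha$ and $\ell_\alpha$ by

$$D=\Big(\sum_\alpha\dim\mathcal B'_\alpha\,x^\alpha\Big)^{-1}=\sum_\alpha e_\alpha x^\alpha,\qquad \log D=\sum_{\alpha\neq0}\ell_\alpha x^\alpha .$$

Then $e_\alpha=\sum_p(-1)^pb_p(\alpha)$. In particular $e_0=1$ and $e_{\epsilon_i}=-1$.

*1.1.4. Definition.* The degree $\alpha$ is *independent* at $q$ if $v(\alpha)$ is not in the rational span of the matrices $v(\beta)$ with $\beta<\alpha$ and $r_\beta\ne0$.

### 1.2. The theorems.

*1.2.1.* For $|\alpha|\ge2$ put

$$E_\alpha=\sum_{k\ge2}\frac{(-1)^k}{k(k-1)}\sum_{\beta_1+\dots+\beta_k=\alpha}e_{\beta_1}\cdots e_{\beta_k}\;+\;\sum_{d\ge2}\frac1d\sum_{\gamma+d\beta=\alpha}c_d(\omega)\,e_\gamma\,\ell_\beta . \tag{1.1}$$

Here $(\beta_1,\dots,\beta_k)$ is an ordered list of nonzero degrees, $\beta$ is nonzero, $\gamma$ may be zero, and

$$\omega=q^{(v(\alpha)-v(\gamma))/d},\qquad c_d(\omega)=\sum_{1\le\nu\le d,\ \gcd(\nu,d)=1}\omega^\nu .$$

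The exponent of $q_{ij}$ in $\omega$ is the nonnegative integer $\gamma_i\beta_j+\beta_i\gamma_j+d\beta_i\beta_j-\delta_{ij}\beta_i$. The coefficients $e$ and $\ell$ in (1.1) all have degree lower than $\alpha$.

**1.2.2. Theorem.** *Let $q\in\mathbf C^{N^2}$ be arbitrary, and let $|\alpha|\ge2$.*

(a) *If $\sigma_\alpha\ne1$, then $r_\alpha=e_\alpha=0$.*

(b) *If $\sigma_\alpha=1$, then*

$$\sum_{p\ge2}(-1)^p(p-1)\,b_p(\alpha)=E_\alpha .$$

(c) *If $\sigma_\alpha=1$ and $\alpha$ is independent, then $b_p(\alpha)=0$ for all $p\ge3$, and*

$$r_\alpha=e_\alpha=E_\alpha .$$

The proof is in 3.3. Part (a) is known in substance; compare [F2], [Fa] and [KS1].

*1.2.3.* Fix a degree $\alpha$ and a point $q$. Define

$$\Sigma(q)=\{q':\ \dim\mathcal B'_\beta(q')=\dim\mathcal B'_\beta(q)\ \text{ for all }\beta\le\alpha\},$$

$$Z(q)=\{q':\ \sigma_\beta(q')=1\ \text{ for all }\beta\le\alpha\text{ with }e_\beta(q)\ne0\}.$$

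The variety $Z(q)$ is the product of a closed subgroup of a torus, in the variables that occur in its equations, and an affine space. Its irreducible components are therefore smooth and disjoint. By 1.2.2(a) it contains $q$, and we denote the component through $q$ by $Z_q$. The *cell* of $q$ is its connected component in $\Sigma(q)$.

**1.2.4. Theorem.** *For every $q\in\mathbf C^{N^2}$ and every $\alpha$ the following hold.*

(a) *$\Sigma(q)$ is a Zariski open subset of $Z(q)$. Hence the cell of $q$ is a dense open subset of $Z_q$.*

(b) *$Z_q$ is also the component through $q$ of the variety defined by the constraints $\sigma_\beta=1$ with $\beta\le\alpha$ and $r_\beta(q)\ne0$.*

(c) *The cell contains every point of $Z_q$ at which the only constraints of degree $\le\alpha$ that hold are those valid on all of $Z_q$.*

The proof is in 3.4.

### 1.3. The coproduct.

The arguments of 1.3.1–3 are standard. We include them because some parameters may be zero.

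*1.3.1.* Twist the product of $\mathcal B\otimes\mathcal B$ by the rule $(1\otimes\xi_j)(\xi_i\otimes1)=q_{ij}\,\xi_i\otimes\xi_j$. Let $\Delta$ be the homomorphism with $\Delta\xi_i=\xi_i\otimes1+1\otimes\xi_i$. It is coassociative, and

$$\Delta x=1\otimes x+\sum_i\xi_i\otimes\partial_ix+\cdots .$$

The graded dual $\mathcal M$ of $\mathcal B$ is again a twisted bialgebra. By 1.1.1, $\mathcal A=\mathcal I^\perp$ is the subalgebra of $\mathcal M$ generated in degree one. So $\mathcal I$ is a coideal as well as an ideal. When no parameter is zero, this identifies $\mathcal B'$ with a Nichols algebra of diagonal type.

*1.3.2. Proposition.* One has $\sum_\alpha\dim\mathcal C_\alpha\,x^\alpha=D/(1-x_1-\dots-x_N)$.

*Proof.* We use the argument of Milnor and Moore [MM]. The graded dual of $\mathcal C$ is $\overline{\mathcal M}=\mathcal M/\mathcal A_+\mathcal M$. Choose a graded linear section $\overline{\mathcal M}\to\mathcal M$. Multiplication $\mathcal A\otimes\overline{\mathcal M}\to\mathcal M$ is onto, by induction on the degree. Compose it with the coproduct and project to $\mathcal M\otimes\overline{\mathcal M}$. Since $\mathcal A$ is a subcoalgebra, $a\otimes c$ goes to $a\otimes c$ plus terms whose second factor has lower degree than $c$. Hence multiplication is also injective. Now compare Hilbert series. ∎

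*1.3.3. Lemma.* If $\sigma_\alpha\ne1$, then $r_\alpha=0$.

*Proof.* The antipode of $\mathcal B$ is

$$\kappa(\xi_{i_1}\cdots\xi_{i_n})=(-1)^n\Big(\prod_{k<l}q_{i_li_k}\Big)\,\xi_{i_n}\cdots\xi_{i_1},$$

so $\kappa^2=\sigma_\alpha$ on $\mathcal B_\alpha$. The ideal $\mathcal J$ generated by the $\mathcal I_\beta$ with $\beta<\alpha$ is a graded coideal, and $\kappa$ descends to the antipode of $\mathcal B/\mathcal J$. The image $\bar x$ of an element $x\in\mathcal I_\alpha$ is primitive there. Hence $\kappa\bar x=-\bar x$, and $(1-\sigma_\alpha)\bar x=0$. ∎

*1.3.4. Lemma.* Let $q(t)$ be obtained from $q$ by replacing every zero entry by $t$. For each $\beta$, and all sufficiently small $t$, one has $\dim\mathcal B'_\beta(q(t))=\dim\mathcal B'_\beta(q)$.

*Proof.* Use induction on $\beta$. If $\sigma_\beta(q)\ne0$, then $\mathcal I_\beta(q(t))$ does not depend on $t$, by 1.1.2. Otherwise 1.3.3 gives, at $t=0$,

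$$\mathcal I_\beta=\sum_i\big(\xi_i\,\mathcal I_{\beta-\epsilon_i}+\mathcal I_{\beta-\epsilon_i}\,\xi_i\big).$$

By induction the spaces $\mathcal I_{\beta-\epsilon_i}(q(t))$ are kernels of matrices of constant rank, so they vary continuously near $t=0$. Therefore $\dim\mathcal I_\beta(q(t))\ge\dim\mathcal I_\beta(q)$. The opposite inequality is the semicontinuity of rank. ∎

## 2. Configuration spaces.

From here through 3.2, the point $q$ lies in the torus $T=(\mathbf C^*)^{N^2}$. We call it a *torsion point* if all its entries are roots of unity.

### 2.1. The sheaves $P_\alpha$.

*2.1.1.* Let $n=|\alpha|$. Let $X=X_\alpha\cong\mathbf C^n$ be the space of tuples $(f_1,\dots,f_N)$ of monic polynomials with $\deg f_i=\alpha_i$. The affine group $\mathrm{Aff}$ of the line acts on the roots. The point at which all roots are zero is denoted $0$.

Let $F_{ii}$ be the discriminant of $f_i$. For $i<j$ let $F_{ij}=F_{ji}$ be the resultant of $f_i$ and $f_j$. As a function of the roots, $F_{ij}$ is translation invariant and homogeneous of degree $v(\alpha)_{ij}$. Let $j:U\to X$ be the open set where no $F_{ij}$ vanishes.

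Define a rank one local system $L=L_\alpha(q)$ on $U$ as follows. If $F_{ij}$ has winding number $w_{ij}$ along a loop, the monodromy along that loop is

$$(-1)^{\operatorname{tr}w}\,q^w . \tag{2.1}$$

A full rotation of all the roots has monodromy $\sigma_\alpha$. Put $P=P_\alpha=j_{!*}L[n]$.

*2.1.2.* A point $y\in X$ consists of *clusters* of coinciding roots, of degrees $\beta_1,\dots,\beta_k$ with sum $\alpha$. Measure the roots of nearby points from the positions of the clusters. This identifies a neighbourhood $\Omega$ of $y$ with a product of neighbourhoods of $0$ in the spaces $X_{\beta_l}$, which we take to be contractible and invariant under rotations. On $\Omega$, each $F_{ij}$ is a unit times the product of the corresponding functions of the clusters. Hence

$$L_\alpha\cong L_{\beta_1}\boxtimes\dots\boxtimes L_{\beta_k},\qquad P_\alpha\cong P_{\beta_1}\boxtimes\dots\boxtimes P_{\beta_k} \tag{2.2}$$

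on $\Omega\cap U$ and $\Omega$ respectively.

*2.1.3.* We use four results from the literature.

(i) [KS1, §3.3.] *There is an isomorphism $\operatorname{Tor}_p^{\mathcal B'}(\mathbf C,\mathbf C)_\alpha\cong H^{-p}(P_\alpha)_0$.* In [KS1] the intersection complex is taken on $\operatorname{Sym}^n\mathbf C$, for the braid group action on the $n$-th tensor power of the space of generators, twisted by the sign. Its part of degree $\alpha$ is the direct image of $P_\alpha$ under the finite map $(f_i)\mapsto\prod f_i$.

(ii) [KS2, §2; see also KS1, §1.1.] *If $K$ is a perverse sheaf on $\mathbf C^n$, constructible for the complexification of a real linear hyperplane arrangement, then its local cohomology along $\mathbf R^n$ is concentrated in degree $0$.* Since $K$ is conic, duality gives $H^k_c(\mathbf R^n,K)=0$ for $k\ne0$.

(iii) [S1], [S2.] *Admissible variations of mixed Hodge structure define mixed Hodge modules. The forgetful functor to perverse sheaves is exact and faithful, and it is compatible with direct images, inverse images and $j_{!*}$. A polarizable variation of weight $0$ on a smooth variety of dimension $m$ has an intermediate extension that is pure of weight $m$. If $K$ is pure of weight $m$ on a projective space with hyperplane class $\eta$, then $H^k(K)$ is pure of weight $m+k$, and $\eta^k:H^{-k}(K)\to H^k(K)$ is bijective for $k\ge0$.*

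We apply (iii) only at torsion points. There $L$ is defined over a cyclotomic field and has finite monodromy. Viewed over $\mathbf Q$, it is a polarizable variation of type $(0,0)$ on which that field acts. Weights will always refer to these forms of our sheaves. The resulting statements about linear maps persist after extension of scalars to $\mathbf C$.

(iv) [BW, §1.4.] Call a subset of a torus *special* if it is obtained from finitely many torsion translates of subtori by unions, intersections and complements. *For all $k$ and $c$, the rank one local systems $M$ on $U$ with $\dim H^k(X,j_{!*}M[n])=c$ form a special set.*

*2.1.4. Lemma.* Every special subset of $T$ that contains $q$ contains a torsion point with the same numbers $b_p(\beta)$ as $q$, for all $p$ and all $\beta\le\alpha$.

*Proof.* Positive dilations contract $X_\beta$ to $0$, so $H^*(X_\beta,P_\beta)=H^*(P_\beta)_0$. The map $q\mapsto L_\beta(q)$ is a homomorphism followed by a torsion translation. By (i) and (iv), the points of the given set with the prescribed $b_p(\beta)$ form a nonempty special set. Such a set contains a dense open subset of a torsion translate of a subtorus, hence a torsion point. ∎

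*2.1.5.* Let $n\ge2$. Let $\Lambda\subset X$ be the line of points with a single cluster, and put $Y=X\setminus\Lambda$. Let $M$ be a local system of finite rank on $U$, and let $K=j_{!*}M[n]$. Deligne's construction of $K$, together with the contraction by dilations, gives

$$H^k(K)_0=H^k(Y,K)\quad(k\le-2),\qquad H^k(K)_0=0\quad(k\ge-1). \tag{2.3}$$

*2.1.6. Lemma.* The automorphism $\mu$ of $M$ given by a full rotation of the roots acts as the identity on $H^*(Y,K)$. In particular, if $\sigma_\alpha\ne1$, then $b_p(\alpha)=0$ for all $p$.

*Proof.* Consider the two submersions $\mathbf C\times Y\to Y$ given by $(\theta,y)\mapsto y$ and $(\theta,y)\mapsto e^{2\pi i\theta}y$. Parallel transport identifies the two inverse images of $M$, and therefore those of $K$. For each $\theta$ this gives an endomorphism of $H^*(Y,K)$, which by homotopy invariance does not depend on $\theta$. Compare $\theta=0$ with $\theta=1$. For $M=L$ we have $\mu=\sigma_\alpha$, and the last statement follows from (i) and (2.3). ∎

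### 2.2. Descent to projective space.

*2.2.1.* Numbering the roots gives a finite quotient map $\pi:\mathbf C^n\to X$, with group $G=\prod_iS_{\alpha_i}$. The quotient of $\pi^{-1}(Y)$ by $\mathrm{Aff}$ is $\mathbf P=\mathbf P^{n-2}$. Let $\varphi:\pi^{-1}(Y)\to\mathbf P$ be the projection. For a $G$-equivariant perverse sheaf $K$ on $\mathbf P$, define

$$K^\sharp=(\pi_*\varphi^*K[2])^G,\qquad A^k(K)=H^k(\mathbf P,K)^G .$$

The functor $K\mapsto K^\sharp$, with values in perverse sheaves on $Y$, is exact and commutes with intermediate extension.

Let $Y_0\subset Y$ be the subset where the roots sum to zero, and let $W=\mathbf P/G=Y_0/\mathbf C^*$. Let $\Gamma_y\subset\mathbf C^*$ be the finite stabilizer of $y\in Y_0$. If $\pi(\tilde y)=y$, then $\Gamma_y$ is the quotient of the stabilizer of $\varphi(\tilde y)$ in $G$ by the stabilizer of $\tilde y$. Push $K$ forward to $W$ and take $G$-invariants. This shows that $A^*(K)$ is the cohomology of a constructible complex on $W$ whose stalk at the class of $y$ is

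$$(K^\sharp_y)^{\Gamma_y}[-2]. \tag{2.4}$$

In particular, $K^\sharp=0$ implies $A^*(K)=0$.

If $\sigma_\alpha=1$, then $\pi^*L$ is trivial along the fibres of $\varphi$. It descends to a $G$-equivariant local system on an open subset of $\mathbf P$. The intermediate extension $\bar P$ of that local system satisfies $\bar P^\sharp=P|_Y$.

*2.2.2. Proposition.* Let $q$ be a torsion point with $\sigma_\alpha=1$. For $p\ge2$, the inverse image map $A^{2-p}(\bar P)\to H^{-p}(Y,P)$ is onto, and $H^{-p}(Y,P)$ is pure of weight $n-p$. Moreover,

$$\sum_k(-1)^k\dim A^k(\bar P)=\sum_{p\ge2}(-1)^p(p-1)\,b_p(\alpha).$$

*Proof.* Write $A^k=A^k(\bar P)$. By (iii) it is pure of weight $n-2+k$. The class $\eta$ is $G$-invariant, so hard Lefschetz holds for $A^*$. The invariant part of the Gysin sequence of $\varphi$ is, apart from Tate twists,

$$A^{-p}\xrightarrow{\ \eta\ }A^{2-p}\longrightarrow H^{-p}(Y,P)\longrightarrow A^{1-p}\xrightarrow{\ \eta\ }A^{3-p}.$$

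For $p\ge2$ both maps $\eta$ are injective. This gives the surjectivity, the purity, and the equality $b_p(\alpha)=\dim A^{2-p}-\dim A^{-p}$. Hence, for $k\geq0$,

$$\dim A^{k}=\dim A^{-k}=b_{k+2}(\alpha)+b_{k+4}(\alpha)+\cdots .$$

So $b_p(\alpha)$ occurs in exactly $p-1$ of these dimensions, each time in a degree of the parity of $p$. ∎

### 2.3. The Euler characteristic.

Throughout this subsection $\sigma_\alpha=1$.

*2.3.1. Lemma.* Let $\zeta=e^{2\pi i\nu/d}$ have order $d\ge2$, and let it fix $y\in Y_0$. Thus $y$ has a cluster of degree $\gamma\ge0$ at the origin, and $k\geq1$ orbits of $d$ clusters each. Let the clusters of the $l$-th orbit have degree $\beta_l$, and put $\beta=\sum\beta_l$. With $\omega$ as in 1.2.1, the alternating trace of $\zeta$ on $H^*(P)_y$ is

$$\omega^\nu\,e_\gamma\,e_{\beta_1}\cdots e_{\beta_k}.$$

*Proof.* If one of $\sigma_\gamma,\sigma_{\beta_l}$ differs from $1$, both quantities vanish, by (2.2) and 2.1.6. Suppose that they all equal $1$.

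On the neighbourhood $\Omega$ of 2.1.2 we have $\zeta=\tau\rho$. Here $\rho$ rotates each cluster by $\zeta$ about its own position, and $\tau$ permutes the $d$ factors of each orbit cyclically. There are two lifts of $\zeta$ to $L$ on $\Omega\cap U$. The one in the statement is parallel transport along the global rotation. The other comes from (2.2): lift $\rho$ by parallel transport in each factor, and lift $\tau$ by permuting the factors. Since $\Omega\cap U$ is connected, the first lift is a scalar $\varepsilon$ times the second.

To find $\varepsilon$, choose $u\in\Omega\cap U$ with $\tau u=u$. Then $\zeta u=\rho u$, this point is fixed by $\tau$, and $\tau$ acts trivially on the fibre of $L$ there. So $\varepsilon$ is the monodromy along the loop that first rotates $u$ globally through $2\pi\nu/d$ and then rotates each cluster back about its own position.

Along the first path, $\arg F_{ij}$ increases by $(2\pi\nu/d)\,v(\alpha)_{ij}$. Along the second, the unit in 2.1.2 changes arbitrarily little if $\Omega$ is small, and each cluster factor is homogeneous. The matrix of winding numbers is therefore

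$$w=\frac\nu d\big(v(\alpha)-v(\gamma)\big)-\nu\sum_lv(\beta_l).$$

Modulo $2$, its trace is $\nu(d-1)|\beta|\equiv(d-1)|\beta|$, because $\nu$ is odd when $d$ is even. By (2.1),

$$\varepsilon=(-1)^{(d-1)|\beta|}\,\omega^\nu .$$

Now consider the second lift on the stalk of $P[-n]$. The rotations act trivially on the stalks of the factors, since they belong to a connected group that fixes $0$. The alternating trace of a cyclic permutation on the $d$-th tensor power of a complex is the Euler characteristic of that complex. So the second lift has trace $(-1)^{|\gamma|+|\beta|}e_\gamma\prod e_{\beta_l}$. Multiply by $\varepsilon$ and by $(-1)^n$, where $n=|\gamma|+d|\beta|$. The signs cancel. ∎

*2.3.2. Proposition.* One has $\sum_k(-1)^k\dim A^k(\bar P)=E_\alpha$.

*Proof.* By (2.4), the left side is the following integral with respect to the Euler characteristic:

$$\int_W\frac1{|\Gamma_y|}\sum_{\zeta\in\Gamma_y}\operatorname{tr}\big(\zeta,H^*(P)_y\big)\,d\chi .$$

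We collect the contribution of each $\zeta$.

Let $\zeta=1$. At a point with clusters $\beta_1,\dots,\beta_k$, $k\ge2$, the trace is $\prod e_{\beta_l}$. The space of $k$ ordered distinct points of $\mathbf C$, modulo $\mathrm{Aff}$, has Euler characteristic $(-1)^k(k-2)!$. Take one copy of it for each ordered list $(\beta_1,\dots,\beta_k)$ with sum $\alpha$. Their union maps onto the part of $W$ with $k$ clusters. The fibres have $k!/|\Gamma_y|$ elements, because $\Gamma_y$ acts freely on the orderings of the clusters. Each list thus receives the coefficient $(-1)^k(k-2)!/k!$, and we obtain the first sum in (1.1).

Let $\zeta$ have order $d\ge2$. A fixed point is described by $\gamma$, the degrees $\beta_1,\dots,\beta_k$, and the $d$-th powers of the positions of the $k$ orbits. The space of $k$ ordered distinct points of $\mathbf C^*$, modulo $\mathbf C^*$, has Euler characteristic $(-1)^{k-1}(k-1)!$. Now $\Gamma_y/\langle\zeta\rangle$ acts freely on the orderings, so the fibres have $d\,k!/|\Gamma_y|$ elements. By 2.3.1 the contribution of $\zeta$ is

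$$\sum_{\gamma+d\beta=\alpha}\omega^\nu e_\gamma\sum_{k\ge1}\frac{(-1)^{k-1}}{dk}\sum_{\beta_1+\dots+\beta_k=\beta}e_{\beta_1}\cdots e_{\beta_k}=\frac1d\sum_{\gamma+d\beta=\alpha}\omega^\nu e_\gamma\ell_\beta .$$

Summation over $\nu$ and $d$ gives the second sum in (1.1). ∎

## 3. Variation of the parameters.

In 3.1 and 3.2 we fix a torsion point $q$ and an integer matrix $a$, and we move along the curve $qt^a=(q_{ij}t^{a_{ij}})$. Write $\langle a,w\rangle=\sum_{i,j}a_{ij}w_{ij}$.

### 3.1. Infinitesimal deformations.

*3.1.1.* Let $R=\mathbf C[t,t^{-1}]$. Formula (2.1), with $qt^a$ in place of $q$, defines a local system $\mathcal L$ of free $R$-modules of rank one on $U$. Put

$$L^{(m)}=\mathcal L/(t-1)^m\mathcal L,\qquad P^{(m)}=P^{(m)}_\alpha=j_{!*}L^{(m)}[n].$$

A full rotation acts on $L^{(m)}$ by $\sigma_\alpha t^{\langle a,v(\alpha)\rangle}$.

We have $L^{(m)}=L\otimes F^*J_m$, where $F=\prod_{i,j}F_{ij}^{a_{ij}}:U\to\mathbf C^*$ and $J_m$ is the unipotent local system on $\mathbf C^*$ with one Jordan block of size $m$. The system $J_m$ underlies the logarithmic variation of mixed Hodge structure. This variation is admissible, with graded pieces $\mathbf Q(0),\dots,\mathbf Q(m-1)$. We obtain a complex of mixed Hodge modules

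$$0\to P^{(m-1)}(1)\to P^{(m)}\to P\to0, \tag{3.1}$$

in which the first map is multiplication by $t-1$, up to a unit. The functor $j_{!*}$ preserves injections and surjections, so (3.1) is exact at both ends. Let $Q_m$ be its middle homology, which is supported outside $U$. We call $\alpha$ *unobstructed* if $Q_m=0$ for all $m$.

*3.1.2. Lemma.* If $|\alpha|\geq2$ and every $\beta<\alpha$ is unobstructed, then $Q_m|_Y=0$ for all $m$.

*Proof.* Let $y\in Y$ have clusters $\beta_1,\dots,\beta_k$, all lower than $\alpha$, and work on the neighbourhood $\Omega$. There $\mathcal L$ is the tensor product over $R$ of the systems of the clusters. So $L^{(m)}_\alpha$ is a quotient of the external product over $\mathbf C$ of the $L^{(m)}_{\beta_l}$. Hence $P^{(m)}_\alpha$ is a quotient of the external product of the $P^{(m)}_{\beta_l}$.

By the hypothesis and (2.2), this product is an iterated extension of copies of $P_\alpha|_\Omega$. The latter is simple, since $L$ has rank one and $\Omega\cap U$ is connected. Therefore $P^{(m)}_\alpha|_\Omega$ has no nonzero subquotient supported outside $U$. ∎

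**3.1.3. Proposition.** *Suppose that $\langle a,v(\beta)\rangle=0$ for every $\beta\le\alpha$ with $r_\beta\ne0$. Then $\alpha$ is unobstructed.*

*Proof.* Use induction on $\alpha$. If $|\alpha|\le1$, then $U=X$ and there is nothing to prove. Otherwise $Q_m$ is supported on $\Lambda$, by 3.1.2. It is translation invariant, hence a constant sheaf on $\Lambda$ placed in degree $-1$.

Let $K$ be the cokernel of the first map in (3.1). By (2.3), $H^{-1}(K)_0=0$. The sequence $0\to Q_m\to K\to P\to0$ therefore gives an exact sequence

$$H^{-2}(K)_0\to H^{-2}(P)_0\to H^{-1}(Q_m)_0\to0 .$$

So it suffices to show that the map

$$H^{-2}(Y,P^{(m)})\to H^{-2}(Y,P) \tag{3.2}$$

is onto. Its target has dimension $r_\alpha$, which settles the case $r_\alpha=0$.

Suppose that $r_\alpha\ne0$. Then $\sigma_\alpha=1$ and $\langle a,v(\alpha)\rangle=0$. Both $L$ and $F$ descend as in 2.2.1, and on $\mathbf P$ we get a $G$-equivariant complex of mixed Hodge modules

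$$0\to\bar P^{(m-1)}(1)\to\bar P^{(m)}\to\bar P\to0 ,$$

again exact at both ends. Its middle homology $\bar Q_m$ satisfies $\bar Q_m^\sharp=Q_m|_Y=0$, so $A^*(\bar Q_m)=0$. Hence there is a long exact sequence of mixed Hodge structures

$$\cdots\to A^k(\bar P^{(m-1)})(1)\to A^k(\bar P^{(m)})\to A^k(\bar P)\to A^{k+1}(\bar P^{(m-1)})(1)\to\cdots .$$

A Tate twist changes weights by $2$. By induction on $m$, all weights of $A^k(\bar P^{(m)})$ are congruent to $n+k$ modulo $2$. Each connecting map goes between weights of opposite parity, so it is zero. Thus $A^0(\bar P^{(m)})\to A^0(\bar P)$ is onto. By 2.2.2, so is $A^0(\bar P)\to H^{-2}(Y,P)$. The composite factors through (3.2), which is therefore onto. ∎

**3.1.4. Proposition.** *Suppose that $\sigma_\alpha=1$, that $\langle a,v(\alpha)\rangle\ne0$, and that $\langle a,v(\beta)\rangle=0$ for every $\beta<\alpha$ with $r_\beta\ne0$. Then $b_p(\alpha)=0$ for $p\ge3$.*

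*Proof.* By 3.1.3 and 3.1.2, the sequence $0\to P(1)\to P^{(2)}\to P\to0$ is exact on $Y$. Consider its connecting maps

$$H^k(Y,P)\to H^{k+1}(Y,P)(1).$$

For $k\le-3$, the two sides are pure of weights $n+k$ and $n+k-1$, by 2.2.2, so the map is zero. Take $k=-p$ and $k=-p-1$, with $p\ge3$. It follows that in

$$H^{-p}(Y,P^{(2)})\to H^{-p}(Y,P)\to H^{-p}(Y,P^{(2)})$$

the first map is onto and the second is injective. Here we have dropped the Tate twist, and the composite is multiplication by $t-1$.

A full rotation acts on $L^{(2)}$ by $1+\langle a,v(\alpha)\rangle(t-1)$. By 2.1.6, $t-1$ acts as zero on $H^*(Y,P^{(2)})$. Hence $H^{-p}(Y,P)=0$. ∎

### 3.2. Dimensions along the curve.

*3.2.1. Proposition.* If $\alpha$ is unobstructed, then $\dim\mathcal B'_\alpha(qt_0^a)=\dim\mathcal B'_\alpha(q)$ for all but finitely many $t_0\in\mathbf C^*$.

*Proof.* Let $X^{\mathbf R}=\pi(\mathbf R^n)$ be the set of points with real roots. For a local system $M$ on $U$, and for $?$ equal to $!$ or $*$, set

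$$\Phi^k_?(M)=H^k_c(X^{\mathbf R},j_?M[n]),$$

where $j_*$ is the derived functor. If $M$ has finite rank over $\mathbf C$, define $\Phi^k_{!*}(M)$ in the same way. These groups are the $G$-invariants of the analogous groups for $\pi^*M$ on $\mathbf R^n$. For $M$ of finite rank, (ii) shows that they vanish when $k\ne0$. It also shows that $H^0_c(\mathbf R^n,\cdot)$ is exact on the perverse sheaves concerned, so

$$\Phi^0_{!*}(M)=\operatorname{im}\big(\Phi^0_!(M)\to\Phi^0_*(M)\big). \tag{3.3}$$

In particular, $\dim\Phi^0_{!*}(M)$ is an Euler characteristic.

The set $X^{\mathbf R}$ has one open cell of dimension $k$ for each ordered list of cluster degrees $(\beta_1,\dots,\beta_k)$. By (2.2) and (i), at every point of $T$,

$$\dim\Phi^0_{!*}(L)=\sum_k(-1)^k\sum_{\beta_1+\dots+\beta_k=\alpha}e_{\beta_1}\cdots e_{\beta_k}=\dim\mathcal B'_\alpha , \tag{3.4}$$

because $\sum_k(1-D)^k=1/D$. Since (3.1) is exact, we also have

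$$\dim\Phi^0_{!*}(L^{(m)})=m\,\dim\mathcal B'_\alpha(q). \tag{3.5}$$

The $R$-modules $\Phi^k_!(\mathcal L)$ and $\Phi^k_*(\mathcal L)$ are finitely generated, by constructibility. For $0\neq g\in R$, take the long exact sequence of multiplication by $g$ on $\mathcal L$, and use the vanishing for $\mathcal L/g\mathcal L$. For $k\ne0$ the modules are divisible by every $g$, hence zero. For $k=0$ they are torsion free, hence free, and $\Phi^0_?(\mathcal L)/g=\Phi^0_?(\mathcal L/g\mathcal L)$.

So $\Phi^0_!(\mathcal L)\to\Phi^0_*(\mathcal L)$ is given by a matrix over $R$. By (3.3) and (3.4), its rank at $t=t_0$ is $\dim\mathcal B'_\alpha(qt_0^a)$. Let $h$ be its generic rank, and let its nonzero invariant factors vanish at $t=1$ to orders $m_1,\dots,m_h$. Its image modulo $(t-1)^m$ has dimension $\sum_i\max(m-m_i,0)$. By (3.3) and (3.5), this equals $m\dim\mathcal B'_\alpha(q)$ for every $m$. Letting $m$ grow gives $h=\dim\mathcal B'_\alpha(q)$. ∎

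### 3.3. Proof of Theorem 1.2.2.

*3.3.1.* Let $\sigma_\alpha\ne1$. Then $r_\alpha=0$ by 1.3.3. For small $t\ne0$, the point $q(t)$ of 1.3.4 lies in $T$, has the same $e_\alpha$ as $q$, and still satisfies $\sigma_\alpha\ne1$. So $e_\alpha=0$ by 2.1.6. This proves (a).

*3.3.2.* Let $\sigma_\alpha=1$. The entries $q_{ij}$ with $v(\alpha)_{ij}>0$ are nonzero, and the others play no role. We may therefore assume that $q\in T$.

If $e_\gamma\ne0$ in a term of (1.1), then $\sigma_\gamma=1$, and so $\omega^d=1$. The points of $T$ at which $\sigma_\alpha$ and these finitely many monomials $\omega$ have the same values as at $q$ thus form a special set. By 2.1.4, this set contains a torsion point with the same $b_p(\beta)$ for $\beta\le\alpha$. Passing to that point changes neither the hypotheses nor the conclusions of (b) and (c). So we may assume that $q$ is a torsion point.

*3.3.3.* Part (b) is now the combination of 2.2.2 and 2.3.2. If $\alpha$ is independent, there is an integer matrix $a$ that satisfies the hypotheses of 3.1.4. Hence $b_p(\alpha)=0$ for $p\ge3$. Then $e_\alpha=r_\alpha$, and (b) reduces to $r_\alpha=E_\alpha$. ∎

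### 3.4. Proof of Theorem 1.2.4.

*3.4.1.* We claim that

$$\operatorname{span}\{v(\beta):\beta\le\alpha,\ e_\beta\ne0\}=\operatorname{span}\{v(\beta):\beta\le\alpha,\ r_\beta\ne0\}. \tag{3.6}$$

By induction, the two spans agree when they are taken over $\beta<\alpha$. If $v(\alpha)$ lies in this common span, neither side changes on including $\alpha$. If it does not, then $\alpha$ is independent, and $e_\alpha=r_\alpha$ by 1.2.2(a) or (c). This proves (3.6).

The component through $q$ of a variety defined by constraints depends only on the rational span of the matrices $v(\beta)$ involved. Part (b) follows.

*3.4.2.* If $q'\in\Sigma(q)$, then $q'$ has the same $e_\beta$ as $q$ for $\beta\le\alpha$. Hence $q'\in Z(q')=Z(q)$, and $\Sigma(q)\subset Z(q)$.

Let $O$ be the dense open subset of $Z_q$ on which all the ranks $\dim\mathcal B'_\beta$, $\beta\le\alpha$, are maximal. We shall show that $q\in O$. Then $\Sigma(q)\cap Z_q=O$. The same conclusion at every point of $\Sigma(q)$ gives (a).

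We may replace $q$ by any point of $\Sigma(q)\cap Z_q$. The zero entries of $q$ do not occur in the equations of $Z(q)$, so by 1.3.4 we may assume that $q\in T$. The set $Z_q\cap T$ is a component of a closed subgroup of $T$, hence special. By 2.1.4 we may assume that $q$ is a torsion point.

Let $a$ run through the integer matrices orthogonal to the span (3.6). The curves $qt^a$ lie in $Z_q$, and their union is Zariski dense there. One of them therefore meets $O$, and then $qt_0^a\in O$ for all but finitely many $t_0$. By 3.1.3, every $\beta\le\alpha$ is unobstructed in this direction. By 3.2.1, the dimensions at $qt_0^a$ equal those at $q$ for all but finitely many $t_0$. Hence $q\in O$.

*3.4.3.* Let $q'\in Z_q$ be as in (c). By 1.2.2(a), $Z(q')\supset Z_q$. By (a), the sets $\Sigma(q')\cap Z_q$ and $\Sigma(q)\cap Z_q$ are nonempty and open in the irreducible variety $Z_q$. They meet, and so $\Sigma(q')=\Sigma(q)$. ∎

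## 4. Explicit counts.

### 4.1. The constants in $\mathcal B_{1\dots n}$.

*4.1.1.* For a multilinear degree $s\subset\{1,\dots,n\}$, the second sum in (1.1) is empty. The first becomes

$$E_s=\sum_\Pi(|\Pi|-2)!\prod_{s'\in\Pi}(-e_{s'}), \tag{4.1}$$

where $\Pi$ runs through the partitions of $s$ into at least two blocks. Singletons contribute the factor $1$. If there are no lower constants, only the partition into singletons remains, and we recover the value $(n-2)!$ of [FG, Theorem 4.1.2].

Call $s$ *constrained* if $|s|\ge2$ and $\sigma_s=1$. A *nest* on a constrained set $s$ is a family $\mathcal N$ of constrained subsets of $s$, containing $s$, in which any two members are disjoint or comparable. For $s'\in\mathcal N$, partition $s'$ into the maximal members of $\mathcal N$ properly contained in it and the remaining singletons. Let $k(s')$ be the number of blocks.

**4.1.2. Corollary.** *Suppose that every constrained subset of $\{1,\dots,n\}$, $n\geq2$, is independent. This holds, in particular, if their matrices $v(s)$ are linearly independent. Then, for every constrained $s$,*

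$$r_s=\sum_{\mathcal N}(-1)^{|\mathcal N|-1}\prod_{s'\in\mathcal N}\big(k(s')-2\big)!\,,$$

*where $\mathcal N$ runs through the nests on $s$. The space of all constants in $\mathcal B_{1\dots n}$ has dimension*

$$\sum_{s\ \mathrm{constrained}}(n-|s|)!\;r_s .$$

*Proof.* For $|s|\geq2$, Theorem 1.2.2 gives $e_s=r_s=E_s$ if $s$ is constrained, and $e_s=0$ otherwise. Iterating (4.1) gives the first formula. By 1.3.2 the dimension is $\sum_s(n-|s|)!\,e_s$, summed over all subsets, and the terms with $|s|\le1$ cancel. ∎

*4.1.3. Example.* Let $\sigma_{1234}=1$, and let the other multilinear constraints be exactly those listed.

| Other constraints | Irreducible constants in $\mathcal B_{1234}$ | All constants in $\mathcal B_{1234}$ |
|---|---|---|
| none | 2 | 2 |
| $\sigma_{12}=1$ | 1 | 3 |
| $\sigma_{123}=1$ | 1 | 2 |
| $\sigma_{12}=\sigma_{34}=1$ | 1 | 5 |
| $\sigma_{12}=\sigma_{13}=1$ | 0 | 4 |
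| $\sigma_{123}=\sigma_{124}=1$ | 0 | 2 |

The middle column is consistent with the calculations in [F2, 2.3].

*4.1.4. Example.* Take a general point of the identity component of the subgroup

$$\sigma_{125}=\sigma_{345}=\sigma_{1234}=\sigma_{12345}=1 .$$

Every $\sigma_{ij}$ occurs in one of the three lower constraints, so the hypothesis of [F2, Theorem 6.5] fails.

The four matrices $v(s)$ are linearly independent. Every matrix $w$ in their span is invariant under the transpositions $(12)$ and $(34)$, and satisfies $w_{12}-w_{15}=w_{34}-w_{35}$. Hence no other subset is constrained. Corollary 4.1.2 gives

$$r_{125}=r_{345}=1,\qquad r_{1234}=2,\qquad r_{12345}=6-2-1-1=2 .$$

The space of constants in $\mathcal B_{12345}$ has dimension $8$.

*4.1.5. Example.* The independence hypothesis cannot be dropped from 1.2.2(c). Let $n=4$, let $\sigma_{1234}$ and all four $\sigma_{ijk}$ equal $1$, and let no $\sigma_{ij}$ equal $1$. The four matrices $v(ijk)$ add up to $2v(1234)$, and (4.1) gives $E_{1234}=2-4=-2$. Part (b) of the theorem forces $b_3(1234)\ge1$. An identity among the four cubic constants was indeed found in [FG, 3.3.4].

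### 4.2. Repeated generators.

*4.2.1.* If there are no lower constants, then $\alpha$ is independent, and $E_\alpha$ is computed from $D=1-\sum x_i$. This is the situation of [F1] and [HZ]. For instance, when $\sigma_\alpha=1$,

$$r_{(2)}=\tfrac12(1-q_{11}),\qquad r_{(2,1)}=\tfrac12(1+q_{11}\sigma_{12}),\qquad r_{(2,2)}=\tfrac12(1-q_{11}q_{22}\sigma_{12}^2).$$

*4.2.2. Example.* Here repeated generators and lower constants occur together. Let $\alpha=(1,2,1)$, $q_{22}=-1$ and $\sigma_{13}=1$. Let $\sigma_{12}\sigma_{23}=\theta=\pm1$, with $\sigma_{12}$ not a root of unity. Then $\sigma_\alpha=1$ for both signs.

By Theorem 1.2.2, the lower irreducible constants have degrees $(0,2,0)$ and $(1,0,1)$, and in degrees below $\alpha$

$$D=1-x_1-x_2-x_3+x_2^2+x_1x_3 .$$

So $\alpha$ is independent. The first sum in (1.1) is $1-\frac32+1=\frac12$. The second has a single term, with $d=2$, $\gamma=(1,0,1)$ and $\omega=-\theta$, and this term equals $\theta/2$. Hence

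$$r_{(1,2,1)}=\tfrac12(1+\theta).$$

For $\theta=1$ this is the known quartic Serre relation of quantized superalgebras [Y].
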